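# A Short Proof that Typably Hierarchical π-terms are Depth Bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Osualdo and Ong introduced a type system for the π-calculus, parameterised by a finite forest $\mathcal T$, and proved that every typably hierarchical term is depth-bounded. Their proof assigns a canonical forest of scopes to a term and transforms it at each reduction.

We give a proof that carries no forest along a reduction. Compatibility with $\mathcal T$ is a vertex-ranking condition on the walks in the graph of names, and a walk after a reduction can be pulled back to a walk before it. This yields subject reduction, invariance of $\mathcal T$-shapedness and the depth bound $\operatorname{height}(\mathcal T)$. The original safety hypothesis on the type environment turns out to be unnecessary.

## I. Introduction

Processes of the π-calculus [3] create channels and pass them to one another, so the pattern of shared channels changes during a run. A term is *depth-bounded* [4] if the restrictions of every reachable term can be rearranged to nest no deeper than some fixed number. Termination and coverability are decidable for such terms [4, 5], but depth boundedness itself is not [9].

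D'Osualdo and Ong [1] found a decidable sufficient condition. They annotate each name with a node of a finite forest $\mathcal T$. A term is *$\mathcal T$-shaped* if the restrictions of each subterm can be nested in the order of $\mathcal T$. Their main theorem is that a typable $\mathcal T$-shaped term remains so under reduction, and is therefore depth-bounded.

The proof in [1] works with explicit nestings. It defines a canonical forest $\Phi(P)$ and shows that this forest is a correct nesting whenever one exists. For a communication, it splits the receiver's continuation into a migrating and a stationary part, and grafts three forests onto $\Phi(P)$. After each graft it checks that the result still represents a well-scoped term.

### Contributions

We prove the three soundness theorems of [1] (Theorems 1–3, there and here) from two observations.

1. A correct nesting exists exactly when every walk of restricted names from $y$ to another name either ends at a name greater than $y$ or visits a name smaller than $y$ (Lemma 2).
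2. After a communication on $a$, a walk between old names can be pulled back by deleting the new names and inserting $a$ in some places. The channel $a$ is inserted only next to a name that is $\le a$ (Lemma 5).

So a walk that avoids the names smaller than $y$ still avoids them when pulled back, and the condition in the first observation is invariant.

The argument needs no canonical forest, no grafting and no reconstruction of terms from forests. It treats free and restricted channels together. It also dispenses with the hypothesis of [1] that every free name is smaller than every restricted name. We take the definitions from [1] and assume none of its results. Type inference and the automata encodings of [1] are separate matters, which we do not revisit.

## II. Preliminaries

### Forests, types and walks

Fix a finite forest $\mathcal T$ of *base types*, and write $s<t$ when $s$ is a proper ancestor of $t$. The number of nodes in a longest chain is $\operatorname{height}(\mathcal T)$. *Types* are given by $\theta ::= t \mid t[\theta]$ with $t\in\mathcal T$, and $\operatorname{base}(t)=\operatorname{base}(t[\theta])=t$.

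For typed names, $u<v$ and $u\le v$ compare base types, whereas $u=v$ means that the names are the same.

A *walk* in a graph is a nonempty sequence of vertices, possibly with repetitions, in which consecutive vertices are adjacent. Its *inner* vertices are those in positions other than the first and last.

### The π-calculus

Terms, with annotated restrictions, are given by

$$
P ::= \nu x{:}\theta.P \mid P\parallel P \mid M \mid M^*,\qquad
M ::= \mathbf 0 \mid M+M \mid \pi.P,\qquad
\pi ::= a(x)\mid \bar a\langle b\rangle \mid \tau .
$$

We often omit annotations, and write $\operatorname{fn}(P)$ for the set of free names. Structural congruence $\equiv$ is generated by α-conversion (which keeps annotations), the commutative monoid laws for $\parallel$ and $+$ with unit $\mathbf 0$, and

$$
\nu x.\mathbf 0\equiv\mathbf 0,\qquad \nu x.\nu y.P\equiv\nu y.\nu x.P,\qquad \mathbf 0^*\equiv\mathbf 0,\qquad M^*\equiv M\parallel M^*,
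$$

$$
P\parallel\nu x.Q\equiv\nu x.(P\parallel Q)\quad\text{if }x\notin\operatorname{fn}(P).
$$

These laws allow unused restrictions to be deleted. Bound names are always chosen distinct from each other and from all other names in play.

A subterm is *active* if no prefix guards it. The *threads* of a term are its maximal active subterms of the form $M$ or $M^*$. Every term is congruent to a *normal form* $\nu X.\prod_{i\in I}A_i$, in which each thread $A_i$ is a possibly replicated sum of prefixed normal forms. The *bodies* of $P$ are $P$ itself and the continuations $B$ of its subterms $\pi.B$.

**Definition 1 (Reduction).** We have $P\to Q$ if $P$ is congruent to a normal form $\nu W.(E\parallel C)$ and $Q\equiv\nu W.(D\parallel C)$, where one of the following holds.

- *Communication:* $E=S\parallel R$ with $S=\bar a\langle b\rangle.S'+M_s$ and $R=a(x).R'+M_r$, and $D=S'\parallel R'[b/x]$.
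- *Silent step:* $E=\tau.D+M$.

The summands $M_s$, $M_r$ and $M$ may be absent.

**Definition 2 (Depth).** Let $\operatorname{nest}_\nu(P)$ be the length of a longest chain of nested active restrictions in $P$, and let $\operatorname{depth}(P)=\min\{\operatorname{nest}_\nu(P')\mid P'\equiv P\}$. The term $P$ is *depth-bounded* if $\{\operatorname{depth}(Q)\mid P\to^*Q\}$ is bounded.

## III. $\mathcal T$-compatibility as a condition on walks

In this section we replace the existence of a correct nesting by a property that can be read off any member of a congruence class.

**Definition 3 ($\mathcal T$-compatibility [1]).** Call a term *ordered* if $y<z$ whenever an active restriction $\nu z$ lies in the scope of an active restriction $\nu y$. A term is *$\mathcal T$-compatible* if it is congruent to an ordered term. It is *$\mathcal T$-shaped* if all its subterms are $\mathcal T$-compatible.

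In [1] this is phrased using the branches of the syntax forest that end in a thread. The two formulations agree because unused restrictions can be deleted. Directly from the definition, a $\mathcal T$-compatible term has depth at most $\operatorname{height}(\mathcal T)$.

**Definition 4 (Name graph, ranked term).** The vertices of $G(P)$ are the names that are free in some thread of $P$. Two vertices, possibly equal, are adjacent if they are free in the same thread. A vertex is *local* if an active restriction of $P$ binds it; the other vertices are the free names of $P$. A walk is *local* if all its vertices are.

The term $P$ is *ranked* if, for every local walk from $y$ to $z\ne y$ that contains no name $<y$, we have $y<z$.

**Example 1.** Take two clients $m,m'$ of the same base type, and a server $s$. Apart from loops, the graph of $\nu s\,m\,m'.(\bar s\langle m\rangle\parallel\bar s\langle m'\rangle)$ is the path $m,s,m'$. The term is ranked exactly when $s<m$. Adding a thread that knows both $m$ and $m'$ makes it unranked for every $\mathcal T$.

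**Lemma 1.** *Congruent terms have the same name graph, up to a type-preserving renaming of local names.*

*Proof.* Every law preserves free names, so rewriting inside a thread does not change the graph. Elsewhere, a law can reorder threads, rename or move a restriction, or add or remove one of the following: an unused restriction, a thread without free names, or a copy $M$ of a thread $M^*$. Apart from the renaming, none of these changes the graph. ∎

The next lemma adapts the classical correspondence between vertex rankings and elimination forests [6, 7] to partially ordered ranks.

**Lemma 2.** *A term is $\mathcal T$-compatible if and only if it is ranked. It is $\mathcal T$-shaped if and only if all its bodies are ranked.*

*Proof.* By Lemma 1, for the first claim we may replace the term by any congruent one.

Let $P$ be ordered, and take a local walk from $y$ to $z\neq y$ with no name $<y$. We show that every name on the walk is $y$ or is restricted within the scope of $y$. Suppose this holds for $u$, and let $v$ be the next name. A thread in which $u$ and $v$ are free lies in the scopes of both $y$ and $v$. So either $v=y$ or their restrictions are nested, and $\nu v$ cannot be the outer one because $v\not<y$. Thus $z$ is restricted within the scope of $y$, and $y<z$.

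Conversely, let $P=\nu X.\prod_{i\in I}A_i$ be ranked, with no unused name in $X$. We show by induction on $|X|$ that the restrictions $X$ can be moved to make $P$ ordered. The case $X=\emptyset$ is trivial. Otherwise choose $y\in X$ such that no name of $X$ is $<y$. Let $K$ be the set of names reachable from $y$ by local walks, and let $J$ index the threads with a free name in $K$. These threads have no free name in $X\setminus K$, so

$$
P\;\equiv\;\nu y.\Big(\nu (K\setminus\{y\}).\prod_{i\in J}A_i\Big)\;\parallel\;\Big(\nu (X\setminus K).\prod_{i\in I\setminus J}A_i\Big).
$$

The two bracketed terms are ranked, since their local walks are local walks of $P$. Order them by induction. As $P$ is ranked, $y<z$ for all $z\in K\setminus\{y\}$, so the whole term is now ordered.

For the second claim, bodies are subterms. In the other direction, every subterm is active in some body, and its local walks are local walks of that body. ∎

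## IV. The type system

We recall the rules of [1], restate them in terms of walks, and then prove soundness.

Let $P=\nu X.\prod_{i\in I}A_i$ be a normal form. A name $y$ is *tied to* $A_i$, written $y\triangleleft_P i$, if there is a sequence of threads that starts with one in which $y$ is free, ends with $A_i$, and in which consecutive threads have a common free name in $X$.

The sequence may consist of $A_i$ alone. This case is implicit in the definition in [1], and is used there in typing the server/client example. Without it the rules would accept $(a(x).a(y).\bar c\langle x\rangle.\bar c\langle y\rangle)^*$, which can link the names it receives into arbitrarily long paths.

An *environment* $\Gamma$ is a partial map from names to types. We write $\Gamma(N)<t$ when $\operatorname{base}(\Gamma(u))<t$ for every $u\in N\cap\operatorname{dom}\Gamma$. With $P$ standing for $\nu X.\prod_{i\in I}A_i$, the rules are:

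$$
\frac{\forall i.\ \ \Gamma,X\vdash A_i\qquad \forall i.\ \forall (y{:}\theta)\in X.\ \ y\triangleleft_P i\Rightarrow \Gamma(\operatorname{fn}(A_i))<\operatorname{base}(\theta)}{\Gamma\vdash P}\ \text{(Par)}
$$

$$
\frac{\forall j.\ \ \Gamma\vdash\pi_j.P_j}{\Gamma\vdash\sum_j\pi_j.P_j}\ \text{(Choice)}\qquad
\frac{\Gamma\vdash M}{\Gamma\vdash M^*}\ \text{(Repl)}\qquad
\frac{\Gamma\vdash P}{\Gamma\vdash\tau.P}\ \text{(Tau)}
$$

$$
\frac{a{:}t[\theta]\in\Gamma\qquad b{:}\theta\in\Gamma\qquad\Gamma\vdash P}{\Gamma\vdash\bar a\langle b\rangle.P}\ \text{(Out)}
$$

$$
\frac{a{:}t[\theta]\in\Gamma\qquad\Gamma,x{:}\theta\vdash P\qquad \operatorname{base}(\theta)\le t\ \lor\ \big(\forall i.\ x\triangleleft_P i\Rightarrow\Gamma(\operatorname{fn}(A_i)\setminus\{a\})<t\big)}{\Gamma\vdash a(x).P}\ \text{(In)}
$$

**Definition 5 (Typably hierarchical term [1]).** An environment $\Gamma$ is *$P$-safe* if it makes every free name of $P$ smaller than every name restricted anywhere in $P$. A term with normal form $P$ is *typably hierarchical* if, for some $\mathcal T$ and some $P$-safe $\Gamma$, the term $P$ is $\mathcal T$-shaped and $\Gamma\vdash P$.

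### A. Typing as a condition on walks

Given $\Gamma$, assign types to the names of a term from the outside inwards. A free name takes its type from $\Gamma$, and a restricted name from its annotation. The variable of $a(x)$ takes type $\theta$ if $a$ has type $t[\theta]$. The term is *well sorted* if every name receives a type and, in each output $\bar a\langle b\rangle$, the types of $a$ and $b$ have the form $t[\theta]$ and $\theta$.

**Definition 6.** Write $u\frown_B v$ if $G(B)$ has a walk from $u$ to $v$ whose inner vertices are all local.

- A term $B$ is *fenced* if $u<y$ whenever $y$ is local, $u$ is free and $y\frown_B u$.
- An input $a(x).B$ is *admissible* if, for every $u\in\operatorname{fn}(B)\setminus\{x\}$ with $x\frown_B u$, we have $x\le a$ or $u<a$ or $u=a$.

**Lemma 3.** *For a normal form $P$, we have $\Gamma\vdash P$ if and only if $P$ is well sorted, its bodies are fenced and its inputs are admissible.*

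*Proof.* The rules follow the syntax. They apply Par to each body, In to each input and Out to each output. The membership premises of In and Out together say that $P$ is well sorted.

For a body $B=\nu X.\prod_i A_i$, we have $y\frown_B u$ exactly when $y\triangleleft_B i$ and $u\in\operatorname{fn}(A_i)$ for some $i$. Among the free names of $A_i$, the environment of Par types those outside $X$, and the environment of In types those outside $X\cup\{x\}$. So the last premise of Par says that $B$ is fenced, and the last premise of In says that $a(x).B$ is admissible. ∎

The conditions of Lemma 3 make sense for all terms, and from now on we write $\Gamma\vdash P$ for them.

**Lemma 4.** *Each of the properties "$\Gamma\vdash P$" and "$P$ is $\mathcal T$-shaped" is preserved by (a) structural congruence, and (b) a substitution $\sigma=[b/x]$ with $\Gamma(x)=\Gamma(b)$.*

*Proof.* By Lemmas 2 and 3, the two properties concern only the prefixes and the graphs of the bodies.

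(a) Apply one law at any position. No law creates or discards a prefix, except that $M^*\equiv M\parallel M^*$ copies those of $M$. So, up to type-preserving renaming, each subterm $\pi.B$ on either side has a counterpart $\pi.B'$ on the other with $B\equiv B'$. Now apply Lemma 1 to these continuations and to the whole term.

(b) In each body $B$, the substitution only renames the free vertex $x$, if present, to $b$. So the local walks are unchanged, and

$$
u\frown_{B\sigma}v\quad\Longrightarrow\quad u=u_0\sigma\ \text{ and }\ v=v_0\sigma\ \text{ for some }u_0\frown_B v_0. \tag{1}
$$

Since $\sigma$ preserves types, the term stays well sorted, fenced bodies stay fenced, and ranked bodies stay ranked. For an input $c(y).B$, the only name that $\sigma$ sends to $y$ is $y$ itself. Each of the alternatives $y\le c$, $u<c$ and $u=c$ survives $\sigma$, so admissibility also follows from (1). ∎

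### B. Soundness

Fix a reduction $P\to Q$ with $\Gamma\vdash P$. By Lemma 4(a) we may take

$$
P=\nu W.(E\parallel C),\qquad Q=\nu W.(D\parallel C)
$$

as in Definition 1. In a communication, $x$ and $b$ have the same type because $P$ is well sorted. So Lemma 4(b) applies to $R'$, in the environment $\Gamma$ extended by $W$ and $x$.

Every prefixed subterm of $Q$ is a subterm of $P$ or of $R'[b/x]$. Hence $Q$ is well sorted, its inputs are admissible, and its continuations are fenced. They are also ranked if $P$ is $\mathcal T$-shaped. *The only body left to examine is $Q$ itself.*

The term $D$ is also fenced, and it is ranked if $P$ is $\mathcal T$-shaped. In a silent step this holds because $D$ is a body of $P$. In a communication it holds for $S'$ and for $R'[b/x]$. These two terms share no local name, so a walk in $G(D)$ with local inner vertices lies in the graph of one of them.

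Call a vertex of $G(Q)$ *new* if it is local in $D$, and *old* otherwise. Since $\operatorname{fn}(D)\subseteq\operatorname{fn}(E)$, an old name is a vertex of $G(P)$. It is local in $P$ exactly when it is local in $Q$. New names occur only in threads of $D$, and $D$ is fenced. Therefore:

$$
\text{on a walk in }G(Q)\text{ from a new name }y,\text{ the first old name, if any, is }<y. \tag{2}
$$

Walks between old names are handled by the following lemma, which is the core of the proof.

**Lemma 5 (Pull-back).** *Take a walk in $G(Q)$ whose ends are old, and delete its new names. The remaining sequence becomes a walk in $G(P)$ after inserting the channel $a$ between some consecutive names $u,v$, each time with $u\le a$ or $v\le a$. For a silent step nothing is inserted.*

*Proof.* Let $u,v$ be consecutive after the deletion. If they are free in a common thread of $C$, they are adjacent in $G(P)$. Otherwise both are free in $D$ and $u\frown_D v$. In a silent step both are then free in the thread $E$. In a communication with $u\frown_{S'}v$, both are free in the thread $S$.

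There remains the case $u\frown_{R'[b/x]}v$. By (1), $u$ and $v$ are the images of free names $u_0,v_0$ of $R'$ with $u_0\frown_{R'}v_0$. If neither of these is $x$, then $u$ and $v$ are free in $R$. If both are $x$, then $u=v=b$ is free in $S$. In all the cases so far, $u$ and $v$ are adjacent in $G(P)$.

Finally suppose, by symmetry, that $u_0=x\neq v_0$, so that $u=b$ and $v=v_0$. Then $u$ and $a$ are free in $S$, while $a$ and $v$ are free in $R$. So $u,a,v$ is a walk in $G(P)$. As $a(x).R'$ is admissible and $u$ has the type of $x$, we have $u\le a$ or $v\le a$. ∎

We call the resulting walk the *pull-back*.

**Example 2.** Let $k<s<m<d$. A server answers a client $m$ with a fresh name $d$, which it also logs on $k$:

$$
\nu k\,s\,m.\big(\bar s\langle m\rangle\parallel s(x).\nu d.(\bar x\langle d\rangle\parallel\bar k\langle d\rangle)\big)\ \to\ \nu k\,s\,m.\nu d.(\bar m\langle d\rangle\parallel\bar k\langle d\rangle).
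$$

The walk $m,d,k$ on the right pulls back to $m,s,k$ on the left. The inserted channel $s$ stands next to $k\le s$.

**Theorem 1 (Subject reduction).** *If $\Gamma\vdash P$ and $P\to Q$, then $\Gamma\vdash Q$.*

*Proof.* We must show that $Q$ is fenced. Let $w$ be a walk in $G(Q)$ from a local name $y$ to a free name $u$, with local inner vertices. We want $u<y$. If $y$ is new, the first old name $z$ on $w$ is $<y$ by (2). Then either $z=u$, or $z$ is local and it suffices to prove $u<z$. So we may assume that $y$ is old.

If the pull-back of $w$ has only local inner vertices, then $u<y$ because $P$ is fenced. Otherwise $a$ is free and has been inserted. Let $v,a,v'$ be the first insertion. Then $y\frown_P a$, so $a<y$. Since $P$ is fenced, every local neighbour of $a$ in $G(P)$ is $>a$. So whichever of $v,v'$ is $\le a$ must be free. The only free name on $w$ is $u$, and hence $u\le a<y$. ∎

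**Theorem 2 (Invariance of $\mathcal T$-shapedness).** *If $\Gamma\vdash P$, $P\to Q$ and $P$ is $\mathcal T$-shaped, then $Q$ is $\mathcal T$-shaped.*

*Proof.* We must show that $Q$ is ranked. Let $w$ be a local walk in $G(Q)$ from $y$ to $z\neq y$ with no name $<y$.

If $y$ is new, then $w$ has no old name, by (2). So $w$ is a local walk of the ranked term $D$, and $y<z$.

If $y$ is old, let $v$ be the last old name on $w$, and pull back the part of $w$ from $y$ to $v$. The pull-back has no name $<y$, since an inserted $a<y$ would stand next to a name of $w$ that is $\le a<y$. It is therefore local: its first free name would be $<y$, because $P$ is fenced. As $P$ is ranked, $v=y$ or $y<v$. Applying (2) to the rest of $w$, read backwards, gives $v=z$ or $v<z$. Since $y\ne z$, we conclude that $y<z$. ∎

**Theorem 3 (Depth boundedness).** *If $P$ is $\mathcal T$-shaped and $\Gamma\vdash P$, then every term reachable from $P$ is $\mathcal T$-shaped and has depth at most $\operatorname{height}(\mathcal T)$. In particular, all typably hierarchical terms are depth-bounded.*

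*Proof.* By Theorems 1 and 2 and induction on the number of steps, every reachable term is typable and $\mathcal T$-shaped. It is thus congruent to an ordered term, whose nested active restrictions have strictly increasing base types. A typably hierarchical term satisfies the hypotheses by Lemma 4(a). ∎

**Remark.** Safety of $\Gamma$ was never used, and dropping it enlarges the class of terms covered. The term $\bar a\langle c\rangle\parallel(a(x).\nu b.\bar a\langle b\rangle)^*$ is typable and $\mathcal T$-shaped with $a:s[t]$, $b:t$, $c:t$ and $s<t$. It has no typing with a safe environment, since rule Out gives the free name $c$ and the restricted name $b$ the same type.

## V. Related Work

The type system, $\mathcal T$-compatibility and the tied-to relation are due to D'Osualdo and Ong [1], as are Theorems 1–3 for safe environments. The typing half of Lemma 4 reproves their congruence and substitution lemmas. They also give the reason why rule In works: the channel is known to both parties, so it is enough to compare names with the channel. Lemma 5 expresses that reason in terms of walks. Their later paper [2] keeps the view of a reaction in which part of the receiver is moved under the restriction of the message. We know of no earlier proof that avoids this construction.

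A *vertex ranking* colours a graph with integers so that every path between two vertices of the same colour visits a larger colour; see Bodlaender et al. [6]. Nešetřil and Ossona de Mendez [7] relate rankings to elimination forests, centred colourings and tree-depth. When $\mathcal T$ is a chain, a term is ranked exactly when its base types, in reverse order, form a vertex ranking of its local names. Lemma 2 is the standard argument from that theory. What we add is the use of the ranking condition as the invariant, together with the pull-back that preserves it.

Paths already appear in the work of Meyer [4], who showed that a term is depth-bounded exactly when the simple paths of its reachable terms have bounded length. That criterion concerns lengths. Lemma 2 concerns the types along a walk, and so captures compatibility with a given $\mathcal T$. Hüttel [8] gives a different static approach to depth boundedness, based on session types.

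## VI. Future Directions

The graph argument depends on rule In only through the last case of Lemma 5. This gives a short test for more liberal input rules: a rule that is stable under congruence and substitution, and still validates that lemma, is sound. It would be interesting to find a variant of the pull-back for the extension with multiplicities sketched in [1], which we have not attempted.
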